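\documentclass{amsproc}
\usepackage{amssymb}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remarks}[equation]{Remarks}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\begin{document}

\title[Refined Chern-Simons theory on lens spaces]
{Refined Chern-Simons theory on lens spaces and framed sheaves on the plane}
\author{Claude}
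\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact form of large $N$ duality for the refined Chern-Simons
theory on the lens space $L(p,1)$. For every $N$, the generating function
of its amplitudes over all flat connections, with a colored Hopf link
inserted, is a convergent sum over the root lattice of $K$-theoretic
Nekrasov partition functions of rank $p$, at instanton parameter $t^N$. We
also show that one series of Euler characteristics on the moduli spaces of
rank $p$ framed sheaves determines the product $ST^{-p}S$ for all ranks and
levels. For these products this answers a question of Nakajima, who treated
the case $p=1$.
\end{abstract}
\maketitle

\section*{Introduction}

The refined Chern-Simons theory of Aganagic and Shakirov \cite{AS,AS2}
computes invariants of three-manifolds with a circle action from two
matrices $S$ and $T$. These were constructed from Macdonald polynomials by
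Kirillov \cite{Kir} and Cherednik \cite{Che}. They depend on a rank $N$, a
level $k$, and parameters $q$, $t$ with $q^kt^N=1$.

Nakajima \cite{Nak} showed that the entries of $S$, as functions of
$u=t^N$, are generating functions of Euler characteristics on Hilbert
schemes of points on $\C^2$. This is a precise form of the duality between
the theory on $S^3$ and Nekrasov's partition function for $U(1)$. He singled
out products of $S$ and $T$ as a main open problem. The large $N$ matrices
are infinite and cannot be multiplied, so it was unclear how a product
depends on $N$ and what geometry it describes.

The first products to consider are $ST^{-p}S$, which correspond to the lens
spaces $L(p,1)$. Aganagic, Klemm, Mari\~no and Vafa \cite{AKMV} wrote the
unrefined theory on $L(p,1)$ as a matrix model for each flat connection.
The expected large $N$ dual is the topological string on an $A_{p-1}$
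fibration over $\mathbb P^1$, that is, Nekrasov's partition function of rank
$p$. For $q=t$ this duality has been studied through the $1/N$ expansion:
in low orders \cite{AKMV}, through the spectral curve \cite{HOY}, and by
topological recursion (see \cite{BB}). Corrections beyond that expansion are
discussed in \cite{MPP}. For $q\neq t$ the planar limit is studied in
\cite{KSS}. We know of no earlier exact statement for $p>1$.

In this paper we prove such a statement, for all $N$ and $p$. The
Chern-Simons side is encoded in the Macdonald constant term
\[
  I_N(f;a)=\Bigl\langle f(x)\prod_{i=1}^N\prod_{j=1}^p\theta(a_j/x_i)
  \Bigr\rangle_N,\qquad \theta(z)=(z;q)_\infty(q/z;q)_\infty .
\]
The symmetric function $f=P_\lambda P_\mu$ inserts a Hopf link colored by
$\lambda$ and $\mu$. The function $I_N$ is the generating function of the
matrix integrals of all flat connections (Proposition~\ref{prop:flat}). Its
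coefficients in $a$ give $(ST^{-p}S)_{\lambda\mu}$ at every level
(Proposition~\ref{prop:level}).

On the geometric side, let $M(p,n)$ be the moduli space of framed torsion
free sheaves on the plane, of rank $p$ and with $c_2=n$. Let $\mathcal E_0$
be the class of the fiber of the universal sheaf at the origin. We set
\[
  Z(f;a,u)=\Omega\Bigl[\frac{q\sum_{j,h}a_j/a_h+(t-q)u}{(1-q)(1-t)}\Bigr]
  \sum_{n\ge0}u^n\,
  \chi\Bigl(M(p,n),f\Bigl[-\frac{\mathcal E_0}{1-t}\Bigr]\Bigr),
\]
where $\Omega$ is the plethystic exponential. This is Nekrasov's partition
function with its perturbative factor, and it does not involve $N$. Our
main result (Theorem~\ref{thm:main}) is the identity
\[
  I_N(f;a)=\sum_{\bn\in\Z^p,\ \sum n_j=0}
  q^{N\bn\cdot\bn/2}\,a^{N\bn}\,Z(f;aq^{\bn},t^N),\qquad 0<q,t<1 .
\]
It is an equality of convergent expressions at finite $N$, and seems to be
new even for $q=t$. We also prove that the expansion of $Z$ in $q$ has
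coefficients polynomial in $u$, and is the Taylor series of $I_N$ at $u=t^N$
(Theorem~\ref{thm:stable}). So this one series determines $ST^{-p}S$ for all
$N$ and $k$. Multiplying the matrices raises the rank of the sheaves.

The proof truncates $\theta$, exchanges $q$ and $t$ by Macdonald's
involution, evaluates the resulting integral by residues, and removes the
truncation. The exchange is the device by which Matsumoto \cite{Mat}
expressed averages of characteristic polynomials as rectangular Macdonald
polynomials. That residues of such integrals give Nekrasov's sums with
matter is known from \cite{AHKS}. Here the truncation is two-sided, which
produces the root lattice, and a uniform estimate lets us decouple the
matter. Lattice sums of a similar shape occur for $q=t$ as tau functions
\cite{BGM,MMZ}. Expansions in $t^N$ of other matrix integrals are studied in
\cite{GL,Hat}.

We do not treat longer words in $S$ and $T$, so Nakajima's question remains
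open for the other lens spaces and for Seifert manifolds.

Section 1 recalls Macdonald's constant term and the moduli spaces. Section 2
relates $I_N$ to the Chern-Simons theory. Section 3 contains the residue
computation, and Section 4 proves the two geometric formulas. Notation for
partitions is in the appendix.

\section{Preliminaries}

\subsection{Plethystic substitution}

Let $\Lambda$ be the ring of symmetric functions. We write $f[A]$ for
plethystic substitution, and $\Omega[A]=\exp(\sum_r p_r[A]/r)$. Thus
$\Omega[\sum w-\sum w']=\prod(1-w')/\prod(1-w)$ for monomials $w$, $w'$. A
capital letter denotes the sum of the corresponding variables, as in
$X=\sum x_i$ and $A=\sum a_j$. A star inverts all variables, including $q$
and $t$. We put
\[
  D=(1-q)(1-t),\qquad (z;q)_d=\prod_{0\le r<d}(1-zq^r)\quad(0\le d\le\infty).
\]
When $0<q,t<1$, denominators inside $\Omega$ are expanded in positive powers
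of $q$ and $t$, and $\Omega$ is a convergent product.

Throughout, $N,p\ge1$, and $f\in\Lambda$ is homogeneous. All formulas are
linear in $f$, so they also apply to $f=P_\lambda P_\mu$.

\subsection{Macdonald's constant term}

Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be as in \cite[VI]{Mac}.
In $N$ variables $P_\lambda$ vanishes if $l(\lambda)>N$. With
$\bx=x_1\cdots x_N$, the rule $P_{\lambda+(1^N)}=\bx P_\lambda$ extends the
others to a basis of the symmetric Laurent polynomials. Let
$\langle F\rangle_N=\langle F\rangle_N^{q,t}$ be the coefficient of
$P_\emptyset=1$ in $F$. By \cite[VI \S9 and Ex.~1]{Mac}, for $0<q,t<1$ we
have $\langle F\rangle_N=\CT[F\Delta]/\CT[\Delta]$. Here $\CT$ is the
constant term on the unit torus, and
\begin{equation}\label{eq:CT}
  \Delta=\prod_{i\ne i'}\frac{(x_i/x_{i'};q)_\infty}{(tx_i/x_{i'};q)_\infty},
  \qquad
  \CT[\Delta]=N!\prod_{i=1}^N
  \frac{(t;q)_\infty(qt^{i-1};q)_\infty}{(q;q)_\infty(t^i;q)_\infty}.
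\end{equation}

Define an operator $G_u$ on symmetric functions by
\begin{equation}\label{eq:G}
  G_uP_\lambda=\prod_{(r,l)\in\lambda}
  \frac{1-uq^rt^{-l}}{1-uq^{r+1}t^{-l-1}}\;P_\lambda .
\end{equation}
The norm formula in the same reference says that
$\langle P_\lambda(x)Q_\mu(x^{-1})\rangle_N$ is $\delta_{\lambda\mu}$ times
this eigenvalue at $u=t^N$. By the Cauchy formula \cite[VI(4.13)]{Mac}, for
a symmetric function $F$ and any alphabet $Y$,
\begin{equation}\label{eq:Cauchy}
  \bigl\langle F(x)\,\Omega[-X^*Y]\bigr\rangle_N
  =(G_{t^N}F)\Bigl[-\frac{1-q}{1-t}Y\Bigr].
\end{equation}

\subsection{Framed sheaves and their torus fixed points}

We follow \cite{NY}. The torus $(\C^*)^2\times(\C^*)^p$ acts on $M(p,n)$.
We give the coordinate functions of $\C^2$ the weights $q$ and $t^{-1}$, and
the framing the character $A=a_1+\dots+a_p$. The fixed points are indexed by
tuples of partitions $\vl=(\lambda^1,\dots,\lambda^p)$ with $|\vl|=n$. At
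$\vl$ the tautological bundle and $\mathcal E_0$ have the characters
\begin{equation}\label{eq:E}
\begin{split}
  V&=\sum_j\sum_{(r,l)\in\lambda^j}a_jq^rt^{-l},\\
  E=E_\vl(a)&=A+\frac Dt\,V
  =(1-q)\sum_j\sum_{r\ge0}a_jq^rt^{-(\lambda^j)^t_{r+1}} .
\end{split}
\end{equation}
Note that $E^*=A^*+DV^*/q$. The cotangent space has the character
\begin{equation}\label{eq:T}
  T^*_\vl=EV^*+\frac qt\,VA^*=\frac qD\,(EE^*-AA^*).
\end{equation}
By \cite[Theorem~2.11]{NY} this equals
\begin{equation}\label{eq:hook}
  \sum_{j,h}\sum_{s\in\lambda^j}
  \Bigl(w_{jh}(s)+\frac{q}{t\,w_{jh}(s)}\Bigr),\qquad
  w_{jh}(s)=\frac{a_j}{a_h}\,
  q^{-\arm_{\lambda^h}(s)}\,t^{-\leg_{\lambda^j}(s)-1}.
\end{equation}
The fixed point formula turns the series of the introduction into
\begin{equation}\label{eq:Z}
  Z(f;a,u)=\Omega\Bigl[\frac{qAA^*+(t-q)u}{D}\Bigr]
  \sum_\vl u^{|\vl|}\,f\Bigl[-\frac{E}{1-t}\Bigr]\,\Omega[T^*_\vl].
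\end{equation}

\section{Refined invariants of lens spaces}

\subsection{A generating function}

Let
\[
  U=\{(q,t)\in\C^2 : |q|<1,\ q^rt^l\ne1\text{ for }r\ge0,\ 0<l<N\}.
\]

\begin{Lemma}\label{lem:ext}
For $(q,t)\in U$, the functional $\langle\ \rangle_N$ extends continuously to
symmetric holomorphic functions on $(\C^*)^N$. The extension is holomorphic
in $(q,t)$.
\end{Lemma}

\begin{proof}
Let $e_i$ be the elementary symmetric polynomials. By the Pieri rule
\cite[VI \S6]{Mac}, $e_iP_\mu$ has at most $2^N$ terms. Each coefficient is
a ratio of products of at most $N^2$ factors $1-q^rt^l$, with $r\ge0$ and
$0\le l\le N$. In the denominator $0<l<N$. On a compact subset of $U$ these
coefficients are therefore bounded independently of $\mu$, and
\[
  |\langle e_1^{m_1}\cdots e_N^{m_N}\rangle_N|\le C^{m_1+\dots+m_{N-1}}.
\]
A symmetric holomorphic function is a series in $e_1,\dots,e_{N-1}$,
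$e_N^{\pm1}$ which converges absolutely on $\C^{N-1}\times\C^*$. We apply
$\langle\ \rangle_N$ to it term by term.
\end{proof}

So $I_N(f;a)$ is holomorphic on $U\times(\C^*)^p$. The next two subsections
show what it contains.

\subsection{Flat connections}

Let $q=e^{-g}$ and $t=q^\beta$ with $g,\beta>0$, and let $\zeta=e^{2\pi i/p}$.
A flat $U(N)$ connection on $L(p,1)$ has holonomy
$\operatorname{diag}(\zeta^{m_1},\dots,\zeta^{m_N})$. It is determined by
the multiplicities $\mathbf N=(N_0,\dots,N_{p-1})$ of the eigenvalues. Its
refined amplitude is the integral of \cite{AKMV}, with the Weyl density
replaced by $\Delta$ as prescribed in \cite{AS}:
\[
  Z_{\mathbf N}(f)=\frac{(p/2\pi g)^{N/2}}{\CT[\Delta]}
  \int_{\R^N}(f\Delta)(e^{i\xi})
  \exp\Bigl(-\frac p{2g}\sum_{l=1}^N
  \bigl(\xi_l-\tfrac{2\pi m_l}p\bigr)^2\Bigr)d\xi .
\]

Put $\vartheta(x)=\sum_{r\in\Z}q^{r^2/2p}x^r$. The $p$ functions
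$\vartheta(\zeta^m/x)$ form a basis of the holomorphic solutions of
$\phi(qx)=q^{-p/2}x^{-p}\phi(x)$ on $\C^*$. Since
$\theta(z/q)=-(z/q)\theta(z)$, we can write
\[
  \prod_j\theta(a_j/x)=\sum_{m=0}^{p-1}\kappa_m(a)\,\vartheta(\zeta^m/x)
  \qquad\text{if } a_1\cdots a_p=(-q^{1/2})^p .
\]

\begin{Proposition}\label{prop:flat}
For such $a$,
\[
  I_N(f;a)=\sum_{\mathbf N}\frac{N!}{N_0!\cdots N_{p-1}!}\,
  \kappa_0(a)^{N_0}\cdots\kappa_{p-1}(a)^{N_{p-1}}\,Z_{\mathbf N}(f).
\]
This relation determines every $Z_{\mathbf N}(f)$.
\end{Proposition}

\begin{proof}
The Gaussian average of $e^{ir\xi_l}$ is $q^{r^2/2p}\zeta^{rm_l}$. Hence
$Z_{\mathbf N}(f)=\langle f\prod_l\vartheta(\zeta^{m_l}/x_l)\rangle_N$, which
gives the formula. A nonzero solution $\phi$ is determined up to a scalar
by its $p$ zeros on $\C^*/q^\Z$, so it is a multiple of some
$\prod_j\theta(a_j/x)$. Thus $[\kappa(a)]$ takes all values in
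$\mathbb P^{p-1}$, and the monomials in the formula are linearly independent.
\end{proof}

\subsection{Specialization at $q^kt^N=1$}

Let $N\ge2$ and $k\ge1$. Following \cite{AS}, put $\tau=1/(k+\beta N)$ and
\[
  q=e^{2\pi i\tau},\qquad t=e^{2\pi i(1-k\tau)/N}.
\]
Fractional powers are defined by these exponents. The matrix entries below
are rational in $e^{\pi i\tau/N}$, so we may take
$\operatorname{Im}\tau>0$. Then $(q,t)\in U$.

Let $\mathcal A$ be the set of partitions $\nu$ with $l(\nu)<N$ and
$\nu_1\le k$. For $m\in\Z^N$ put $|m|=\sum m_i$ and
$(m,m)=m\cdot m-|m|^2/N$. Let $\rho_i=(N+1)/2-i$ and
$x_\nu=(q^{\nu_i-|\nu|/N}t^{\rho_i})_i$. As in \cite[\S3(i)]{Nak}, the
normalized matrices and the metric are
\[
  S_{\lambda\nu}=P_\nu(t^\rho)P_\lambda(x_\nu),\quad
  T_\nu=q^{(\nu,\nu)/2}t^{\nu\cdot\rho},\quad
  g_\nu=\langle P_\nu(x)P_\nu(x^{-1})\rangle_N .
\]
The matrix $S$ is symmetric \cite[VI(6.6)]{Mac}. Products are taken with
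respect to the metric. With $\varpi_\nu=P_\nu(t^\rho)^2/g_\nu$ we have
\begin{equation}\label{eq:STS}
  (ST^{-p}S)_{\lambda\mu}
  =\sum_{\nu\in\mathcal A}\varpi_\nu\,T_\nu^{-p}\,
  P_\lambda(x_\nu)P_\mu(x_\nu).
\end{equation}
Put $\mathcal N=\sum_\nu\varpi_\nu$. We use the orthogonality relation
\begin{equation}\label{eq:orth}
  \sum_{\nu\in\mathcal A}\varpi_\nu P_\lambda(x_\nu)=0
  \qquad(\emptyset\ne\lambda\in\mathcal A).
\end{equation}
It holds, with $\varpi_\nu>0$, for real $\beta>0$ \cite{vDV} (see also
\cite{Kir,Che}). By rationality it holds for all $\tau$.

\begin{Lemma}\label{lem:trace}
Let $F$ be a symmetric holomorphic function on $(\C^*)^N$, homogeneous of
degree $d$. Then $\sum_\nu\varpi_\nu F(x_\nu)$ is
$\mathcal N\langle F\rangle_N$ if $d=0$, and is $0$ if $N\nmid d$.
\end{Lemma}

\begin{proof}
By continuity we may assume $F=\bx^lP_\lambda$ with $l(\lambda)<N$. These
polynomials are regular on $U$, and $\bx=1$ at $x_\nu$. So it is enough to
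prove \eqref{eq:orth} when $\lambda_1>k$. In that case the product formula
\cite[VI(6.11$'$)]{Mac} for $P_\lambda(t^\rho)$ has the factor $1-q^kt^N$,
and its denominator is nonzero. Hence
$S_{\lambda\nu}=P_\lambda(t^\rho)P_\nu(x_\lambda)=0$, and every term vanishes.
\end{proof}

On $\{\bx=1\}$ consider Cherednik's Gaussian \cite{Che2},
\[
  \gamma(x)=\sum_{m\in\Z^N/\Z(1^N)}q^{(m,m)/2}x^{-m}.
\]
Shifting $m$ by $\nu$ gives $\gamma(x_\nu)=T_\nu^{-1}\gamma(t^\rho)$. We
write $[a^r]$ for the coefficient of $a^r$.

\begin{Proposition}\label{prop:level}
Let $\lambda,\mu\in\mathcal A$ and $d=|\lambda|+|\mu|$. Then
\[
  \gamma(t^\rho)^p\,(ST^{-p}S)_{\lambda\mu}
  =\mathcal N\,(q;q)_\infty^{Np}\,(-q^{1/2})^d
  \sum_r q^{-r\cdot r/2N}\,[a^r]\,I_N(P_\lambda P_\mu;a).
\]
The sum is over $r\in\Z^p$ with $\sum r_j=d$ and $0\le r_j<N$ for $j<p$.
\end{Proposition}

\begin{proof}
By the triple product identity, for $s\in\Z$,
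\[
  \gamma_s(x):=\sum_{|m|=s}q^{(m,m)/2}x^{-m}
  =(q;q)_\infty^N(-q^{1/2})^sq^{-s^2/2N}\,[z^s]\prod_i\theta(z/x_i).
\]
This has degree $-s$. On $\{\bx=1\}$ it depends only on $s$ modulo $N$, and
$\gamma=\sum_{s\bmod N}\gamma_s$. By \eqref{eq:STS} the left hand side of the
assertion is $\sum_\nu\varpi_\nu(P_\lambda P_\mu\gamma^p)(x_\nu)$. Expand
$\gamma^p$ into products $\gamma_{r_1}\cdots\gamma_{r_p}$. By
Lemma~\ref{lem:trace} only those with $\sum r_j\equiv d \pmod N$ contribute.
For these we choose the stated representatives and apply the lemma in
degree $0$.
\end{proof}

\section{A residue expansion}

In this section $0<q,t<1$ and $u=t^N$.

\subsection{Exchanging $q$ and $t$}

Let $1\le L\le K$, and let $y_1,\dots,y_K\in\C^*$ satisfy
$y_\alpha/y_\beta\notin t^\Z$ for $\alpha\ne\beta$. Consider sequences
$d\in(\Z_{\ge0}\cup\{\infty\})^K$ with exactly $L$ finite entries. Let $J$
be the set of their positions and $|d|$ their sum. Put
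\[
  w_\alpha=y_\alpha t^{-d_\alpha},\qquad
  W=\sum_{\alpha\in J}w_\alpha,\qquad \bw=\prod_{\alpha\in J}w_\alpha .
\]
We define
\begin{gather}
  \Psi_d=\prod_{\alpha\in J}\prod_{\beta=1}^K
  \frac{(qw_\alpha/y_\beta;t)_{d_\beta}}{(w_\alpha/y_\beta;t)_{d_\beta}}
  =\Omega\Bigl[\frac{1-q}{1-t}\,W(Y-W)^*\Bigr],\label{eq:Psi}\\
  C_L(u)=\prod_{i=1}^L\frac{(uq^i;t)_\infty}{(utq^{i-1};t)_\infty}
  =\Omega\Bigl[\frac{(t-q)(1-q^L)u}{D}\Bigr].\notag
\end{gather}
No denominator in \eqref{eq:Psi} vanishes.

\begin{Proposition}\label{prop:res}
If $q^{K-L+1}t^{N-\deg f}<1$, then
\begin{multline*}
  \Bigl\langle f(x)\prod_{i=1}^N\Bigl(\prod_{\alpha\le L}(1-y_\alpha/x_i)
  \prod_{\beta>L}(1-x_i/y_\beta)\Bigr)\Bigr\rangle_N\\
  =C_L(u)\sum_d\Bigl(\frac{y_1\cdots y_L}{\bw}\Bigr)^N
  f\Bigl[-\frac{1-q}{1-t}W\Bigr]\Psi_d ,
\end{multline*}
and the sum converges absolutely.
\end{Proposition}

\begin{proof}
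We first reduce to $q=t^c$ with $c$ a large integer, by Ismail's argument
\cite{Ism}. Fix $t$ and $y$, and let $q$ be complex with $|q|\le q_0<1$. In
the $(\alpha,\beta)$ factor of $\Psi_d$, the first
$\min(d_\alpha,d_\beta)$ ratios have the form
\[
  \frac{q-t^iy_\beta/y_\alpha}{1-t^iy_\beta/y_\alpha}
\]
with distinct $i\ge1$. The product of the remaining ratios is bounded. So
the factor is $O(q_0^{\min(d_\alpha,d_\beta)})$. Using $\beta=\alpha$ and
$\beta\notin J$, we get
\begin{equation}\label{eq:bound}
  \Bigl|f\Bigl[-\frac{1-q}{1-t}W\Bigr]\Psi_d\Bigr|
  \le C\,(q_0^{K-L+1}t^{-\deg f})^{|d|}.
\end{equation}
Also $\bw^{-N}=O(t^{N|d|})$. Hence both sides are holomorphic in $q$ on the
disc where $|q|<1$ and $|q|^{K-L+1}t^{N-\deg f}<1$. The points $t^c$
accumulate at its center. We may therefore assume $q=t^c$.

Put $F=f\cdot\Omega[-XY^*]$. The left hand side is
$(-1)^{NL}(y_1\cdots y_L)^N\langle F\bx^{-L}\rangle_N$, and
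$\langle F\bx^{-L}\rangle_N$ is the coefficient of $P_{(L^N)}$ in $F$. Let
$z_1,\dots,z_L$ be new variables, with sum $\mathsf Z$ and product
$\mathbf z$. By \cite[VI(5.1)]{Mac},
\[
  P_\lambda\Bigl[-\frac{1-q}{1-t}\mathsf Z;q,t\Bigr]
  =(-1)^{|\lambda|}\,b_\lambda(q,t)^{-1}P_{\lambda^t}(z;t,q).
\]
Hence the left hand side is
$(y_1\cdots y_L)^N\,b_{(L^N)}\,\langle H\rangle_L^{t,q}$, where
\[
  H=\mathbf z^{-N}f\Bigl[-\frac{1-q}{1-t}\mathsf Z\Bigr]
  \prod_{i,\beta}\frac1{(z_i/y_\beta;t)_c},\qquad
  b_{(L^N)}=\prod_{i=1}^L\frac{(tq^{i-1};t)_N}{(q^i;t)_N}.
\]
Here $H$ is expanded at $z=0$, and only its part of degree $0$ contributes.

The density for $\langle\ \rangle_L^{t,q}$ is the Laurent polynomial
$\Delta'=\prod_{i\ne i'}(z_i/z_{i'};t)_c$. We write $\CT[H\Delta']$ as an
integral over a small torus and push each contour to infinity. In each
variable the degree of $H\Delta'$ at infinity is at most
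$\deg f-N-c(K-L+1)<0$. The poles crossed are simple. They lie at
$z_i=y_\alpha t^{-e}$ with $0\le e<c$, independently of the other variables.
If two variables use the same $\alpha$, then $\Delta'$ vanishes. So the
residues are indexed by the sequences $d$ whose finite entries are less than
$c$, each occurring $L!$ times. The contribution of $d$ is the value of
$H\Delta'$ with its $L$ polar factors removed. This is
$\bw^{-N}f[-\frac{1-q}{1-t}W]$ times
\[
  \Omega\Bigl[\frac{1-q}{1-t}(WY^*-WW^*+L)-L\Bigr]
  =\frac{(q;t)_\infty^L}{(t;t)_\infty^L}\,\Psi_d .
\]
If $c\le d_\alpha<\infty$, the factor $(qt^{-d_\alpha};t)_{d_\alpha}$ of
$\Psi_d$ vanishes, so we may sum over all $d$. Finally we divide by
$\CT[\Delta']$, given by \eqref{eq:CT} with $q$ and $t$ exchanged. The
constant which remains is
\[
  b_{(L^N)}\prod_{i=1}^L\frac{(q^i;t)_\infty}{(tq^{i-1};t)_\infty}=C_L(t^N).
  \qedhere
\]
\end{proof}

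\subsection{Geometric progressions}

Call $a\in(\C^*)^p$ \emph{admissible} if $a_j/a_h\notin\R_{>0}$ for $j\ne h$.
Let $\mathcal Q=\{\bn\in\Z^p:\sum n_j=0\}$, and write
$aq^\bn=(a_jq^{n_j})_j$.

\begin{Proposition}\label{prop:string}
Let $a$ be admissible and $\log q/\log t$ irrational. Let $m\ge1$ and
$m'\ge0$ satisfy $q^{pm'+1}t^{N-\deg f}<1$. Then
\begin{multline}\label{eq:string}
  \Bigl\langle f(x)\prod_{i,j}(a_j/x_i;q)_m(qx_i/a_j;q)_{m'}\Bigr\rangle_N
  =C_{pm}(u)\sum_{\bn,\vl}q^{N\bn\cdot\bn/2}a^{N\bn}u^{|\vl|}\\
  \times f\Bigl[-\frac{E-q^mA}{1-t}\Bigr]\,
  \Omega\Bigl[\frac qD(E-q^mA)(E^*-q^{m'}A^*)\Bigr],
\end{multline}
where $E=E_\vl(aq^\bn)$. The sum is over $\bn\in\mathcal Q$ and $\vl$ with
$-m'\le n_j\le m-\lambda^j_1$ for all $j$.
\end{Proposition}

\begin{proof}
In Proposition~\ref{prop:res} take for $y$ the numbers $a_jq^r$ with
$-m'\le r<m$. List first the $L=pm$ of them with $r\ge0$. By our assumptions
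no ratio $y_\alpha/y_\beta$ with $\alpha\ne\beta$ is in $t^\Z$. The numerator
of \eqref{eq:Psi} vanishes exactly when $y_\beta=qy_\alpha$ and
$d_\beta>d_\alpha$ for some $\alpha$, $\beta$. Thus in a nonzero term the
entry $d_{j,r}$ is weakly decreasing in $r$. It is $\infty$ for $r<n_j$, and
$(\lambda^j)^t_{r-n_j+1}$ for $r\ge n_j$, with $\bn$ and $\vl$ in the stated
range. The condition $|J|=L$ says $\sum n_j=0$. By \eqref{eq:E},
\[
  W=\frac{E-q^mA}{1-q},\qquad Y-W=\frac{q^{-m'}A-E}{1-q},\qquad
  \frac{y_1\cdots y_L}{\bw}=t^{|\vl|}\prod_ja_j^{n_j}q^{n_j(n_j-1)/2}.
\]
Substituting these gives \eqref{eq:string}.
\end{proof}

\section{Geometric interpretations via framed sheaves}

We derive two formulas from \eqref{eq:string}. The first uses $m'=0$ and is
an identity of power series. The second uses $m'=m$ and is an identity of
functions.

\subsection{The stable formula}

Expand each coefficient of \eqref{eq:Z} at $q=0$. A priori the result lies in
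$\Q(t,a)((q))[[u]]$.

\begin{Theorem}\label{thm:stable}
The series $Z(f;a,u)$ lies in $\Q(t)[a_1^{\pm1},\dots,a_p^{\pm1},u][[q]]$.
For every $N\ge1$, its value at $u=t^N$ is the Taylor series of $I_N(f;a)$
at $q=0$.
\end{Theorem}

\begin{proof}
Let $F\in\Lambda$ be homogeneous. Apply \eqref{eq:string} to $F$ with $m'=0$
and $N\ge\deg F$. Only $\bn=0$ occurs. By \eqref{eq:Cauchy} we get
\[
  (G_uF)\Bigl[-\frac{A-q^mA}{1-t}\Bigr]
  =C_{pm}(u)\sum_{\lambda^j_1\le m}u^{|\vl|}
  F\Bigl[-\frac{E-q^mA}{1-t}\Bigr]\Omega[(E-q^mA)V^*]
\]
at $u=t^N$. Both sides are holomorphic near $u=0$, by \eqref{eq:G} and
\eqref{eq:bound}. So they have the same Taylor series in $u$. Let
$m\to\infty$ in each coefficient, which is a finite sum. This gives
\begin{equation}\label{eq:op}
  (G_uF)\Bigl[-\frac{A}{1-t}\Bigr]
  =\Omega\Bigl[\frac{(t-q)u}D\Bigr]
  \sum_\vl u^{|\vl|}F\Bigl[-\frac E{1-t}\Bigr]\Omega[EV^*].
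\end{equation}
The coefficients of $u^n$ are rational in $q,t,a$, so \eqref{eq:op} holds
identically.

The matrix expressing the $P_\lambda$ in monomial symmetric functions is
unitriangular over $\Q(t)[[q]]$. The eigenvalues \eqref{eq:G} lie in
$\Q(t)[u][[q]]$. Hence both sides of \eqref{eq:op} are $q$-adically
continuous in $F$ in each degree in $u$. We may therefore take
$F=f\cdot\Omega[-qXA^*/(1-q)]$, and the left hand side then lies in the
stated ring. Since
\[
  f(x)\prod_{i,j}\theta(a_j/x_i)=F(x)\,\Omega[-X^*A/(1-q)],
\]
its value at $u=t^N$ is $I_N(f;a)$ by \eqref{eq:Cauchy}. On the right hand
side,
\[
  F\Bigl[-\frac E{1-t}\Bigr]=f\Bigl[-\frac E{1-t}\Bigr]
  \Omega\Bigl[\frac qD AA^*+\frac qtVA^*\Bigr].
\]
By \eqref{eq:T} the right hand side is $Z(f;a,u)$.
\end{proof}

For $p=1$ the moduli spaces are Hilbert schemes, and
$\sum_nu^n\chi(\mathcal O)=\Omega[-tu/D]$. The factor $\Omega[tu/D]$ in
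\eqref{eq:Z} is thus the normalization used in \cite{Nak}. In particular
$I_N(1;a)=\prod_{i=1}^N(qt^{i-1};q)_\infty^{-1}$ for $p=1$. Since
$\mathcal N$ is not identically zero in $\tau$, Proposition~\ref{prop:level}
shows that neither is $\gamma(t^\rho)$. We can therefore divide by it.

\begin{Corollary}
The series $Z(P_\lambda P_\mu;a,u)$ determines $(ST^{-p}S)_{\lambda\mu}$ for
all $N$ and $k$. One sets $u=t^N$, continues analytically to $U$, and takes
the finite sum of coefficients in Proposition~\ref{prop:level}.
\end{Corollary}

\subsection{The exact formula}

We now come to the main result.

\begin{Theorem}\label{thm:main}
Let $0<q,t<1$, and let $a$ be admissible. For all $N,p\ge1$,
\begin{equation}\label{eq:main}
  I_N(f;a)=\sum_{\bn\in\mathcal Q}
  q^{N\bn\cdot\bn/2}\,a^{N\bn}\,Z(f;aq^\bn,t^N).
\end{equation}
The double series over $\bn$ and $\vl$ converges absolutely, and locally
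uniformly in $(q,t,a)$.
\end{Theorem}

\begin{proof}
Assume first that $\log q/\log t$ is irrational. Then \eqref{eq:string} holds
with $m'=m$ for all large $m$. Its left hand side tends to $I_N(f;a)$, and
$C_{pm}(u)$ tends to $\Omega[(t-q)u/D]$.

Let $A_\bn$, $V$ and $T^*_\vl$ be formed with $aq^\bn$ in place of $a$. By
\eqref{eq:E} and \eqref{eq:T}, the argument of $\Omega$ in \eqref{eq:string}
is
\[
  \frac qDA_\bn A_\bn^*+T^*_\vl-R_1-R_2,
\]
where
\[
  R_1=\frac{q^{m+1}}D(AA_\bn^*+A_\bn A^*-q^mAA^*)+q^mAV^*,\qquad
  R_2=\frac{q^{m+1}}tA^*V .
\]
None of these four characters contains the monomial $1$. For fixed
$(\bn,\vl)$ the summand tends to the corresponding term of \eqref{eq:main}.
It remains to dominate the sum uniformly in $m$.

Put $|\bn|=\max|n_j|$, so that $|\bn|\le\sum|n_j|$ and $|n_j|\le m$. Below,
$C$ denotes constants which are independent of $m$, $\bn$, $\vl$, and locally
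uniform in $(q,t,a)$. Every factor $1-w$ in a denominator satisfies
\begin{equation}\label{eq:gap}
  |1-w|^{-1}\le C\min(1,|w|^{-1}).
\end{equation}
Indeed, either $w\in(a_j/a_h)\R_{>0}$ with $j\ne h$, or one of $w^{\pm1}$ lies
in $(0,\max(q,t)]$. We estimate the factors in turn.

(a) The character $E$ has at most $p+4|\vl|$ monomials, each of modulus at
most $C^{1+|\bn|+|\vl|}$. So $a^{N\bn}u^{|\vl|}f[-(E-q^mA)/(1-t)]$ satisfies a
bound of the same form.

(b) We have $|n_j|\le m$, and $n_j+r<m$ for $(r,l)\in\lambda^j$. So the
moduli of the monomials in $R_1$ have a bounded sum, and
$|\Omega[-R_1]|\le C$.

(c) The product $\Omega[qA_\bn A_\bn^*/D]$ has the factors $(1-w)^{-1}$ with
$w=(a_j/a_h)q^{1+n_j-n_h+r}t^l$ and $r,l\ge0$. Those with $|w|\ge2$ have
modulus at most $1$. The others are at most $e^{C|w|}$ by \eqref{eq:gap}. For
fixed $r$, the sum of $|w|$ over the latter is at most
$C\min(1,q^{r-2|\bn|})$. So the product is at most $C^{1+|\bn|}$.

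(d) The factor $\Omega[-R_2]$ can be very large, and we combine it with
$\Omega[T^*_\vl]$. Reversing each column of each $\lambda^j$, we index the
monomials of $R_2$ by the same triples $(j,h,s)$ as in \eqref{eq:hook}. For
$s=(r,l)\in\lambda^j$ the monomial is $(a_j/a_h)\eta$, and the weight in
\eqref{eq:hook} is $(a_j/a_h)\xi_h^{-1}$, where
\[
  \eta=q^{m+1+n_j+r}\,t^{-\leg_{\lambda^j}(s)-1},\qquad
  \xi_h=q^{n_h-n_j+\arm_{\lambda^h}(s)}\,t^{\leg_{\lambda^j}(s)+1}.
\]
By \eqref{eq:gap} the triple contributes at most
$C\min(1,\xi_h)\max(1,\eta)$ to $|\Omega[T^*_\vl-R_2]|$. Now
\[
  \xi_h\,\eta=q^{m+n_h+\lambda^h_{l+1}}\le q^{m+n_h}\le1 .
\]
So every triple contributes at most $C$. For each $(j,s)$, one value of $h$
gives more. If $\eta\le1$, we take $h=j$ and get $C\xi_j$. If $\eta>1$, we
take $h$ with $n_h\ge0$, which exists as $\bn\in\mathcal Q$, and get $Cq^m$.

Altogether, for $m\ge m_0$ the summand is bounded by
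\begin{equation}\label{eq:dom}
  C^{1+|\bn|+|\vl|}\,q^{N\bn\cdot\bn/2}\prod_j\prod_{s\in\lambda^j}
  \max\bigl(q^{\arm_{\lambda^j}(s)}t^{\leg_{\lambda^j}(s)+1},\,q^{m_0}\bigr),
\end{equation}
with $C\ge1$ independent of $m_0$. Choose $m_0$ with $q^{m_0}\le1/2C$. Each
factor of the product is at most $1$. It is at most $1/2C$ unless $s$ has
bounded hook length. By Lemma~\ref{lem:hooks} there are $O(|\vl|^{1/2})$
such boxes. So \eqref{eq:dom} is at most
\[
  C^{1+|\bn|}\,q^{N\bn\cdot\bn/2}\cdot2^{-|\vl|+O(|\vl|^{1/2})}.
\]
This is summable, since the number of $\vl$ of a given size grows
subexponentially. Dominated convergence gives \eqref{eq:main}.

The terms of \eqref{eq:main} are continuous in $(q,t,a)$ and satisfy the
locally uniform bound \eqref{eq:dom}. So the convergence and the identity
extend by continuity to rational $\log q/\log t$.
\end{proof}

With Proposition~\ref{prop:flat} we obtain the large $N$ duality.

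\begin{Corollary}
Let $a$ be admissible with $a_1\cdots a_p=(-q^{1/2})^p$. The refined
amplitudes of the flat $U(N)$ connections on $L(p,1)$ satisfy
\[
  \sum_{\mathbf N}N!\prod_{m=0}^{p-1}\frac{\kappa_m(a)^{N_m}}{N_m!}\;
  Z_{\mathbf N}(f)
  =\sum_{\bn\in\mathcal Q}q^{N\bn\cdot\bn/2}\,a^{N\bn}\,Z(f;aq^\bn,t^N),
\]
and they are determined by this identity.
\end{Corollary}

\begin{Remarks}
(1) Theorem~\ref{thm:stable} involves only the term $\bn=0$. There is no
conflict with \eqref{eq:main}. For $0<t<1$ and $p>1$, the poles
$q^r=t^la_j/a_h$ of the terms of $Z$ accumulate at $q=0$. So the formal
expansion of $Z$ in $q$ need not represent its sum.

(2) For $N=1$ and $f=1$, we get a linear identity for Nekrasov's function:
\[
  \sum_{\bn\in\mathcal Q}q^{\bn\cdot\bn/2}a^\bn\,Z(1;aq^\bn,t)
  =(q;q)_\infty^{-p}\sum_{\bn\in\mathcal Q}q^{\bn\cdot\bn/2}a^\bn .
\]
For $t=q$ and $f=1$, the left hand side of \eqref{eq:main} is the Toeplitz
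determinant of size $N$ with symbol $\prod_j\theta(a_j/x)$.

(3) Formally at $t=0$ the instantons disappear. For $f=1$ the right hand side
of \eqref{eq:main} then becomes the Weyl-Kac formula for the level $N$ vacuum
character of $\widehat{\mathfrak{sl}}_p$, divided by $(q;q)_\infty$.

(4) The right hand side of \eqref{eq:main} has an evident analogue for every
simply laced group. In view of \cite{BB}, we expect it to describe the refined
theory on $S^3/\Gamma$ for the corresponding finite subgroup
$\Gamma\subset SU(2)$. We have proved this only for cyclic $\Gamma$.
\end{Remarks}

\appendix
\section{Partitions}

The size, length and transpose of $\lambda$ are $|\lambda|$, $l(\lambda)$ and
$\lambda^t$. Its boxes are the pairs $s=(r,l)$ of nonnegative integers with
$r<\lambda_{l+1}$. For any partition $\mu$ we put
\[
  \arm_\mu(s)=\mu_{l+1}-r-1,\qquad \leg_\mu(s)=\mu^t_{r+1}-l-1 .
\]
These are negative if $s\notin\mu$. The hook length of $s\in\lambda$ is
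$\arm_\lambda(s)+\leg_\lambda(s)+1$, and
\[
  b_\lambda(q,t)=\prod_{s\in\lambda}
  \frac{1-q^{\arm_\lambda(s)}t^{\leg_\lambda(s)+1}}
       {1-q^{\arm_\lambda(s)+1}t^{\leg_\lambda(s)}} .
\]

\begin{Lemma}\label{lem:hooks}
At most $\sqrt{2|\lambda|}$ boxes of $\lambda$ have a given arm and leg.
\end{Lemma}

\begin{proof}
Two such boxes lie in different columns, because their legs agree. Their rows
then have different lengths, because their arms agree. A partition has at
most $\sqrt{2|\lambda|}$ distinct nonzero parts.
\end{proof}

\begin{thebibliography}{AKMV}

\bibitem[AHKS]{AHKS} M.~Aganagic, N.~Haouzi, C.~Koz\c{c}az and S.~Shakirov,
\emph{Gauge/Liouville triality}, arXiv:1309.1687.

\bibitem[AKMV]{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa,
\emph{Matrix model as a mirror of Chern-Simons theory}, arXiv:hep-th/0211098.

\bibitem[AS1]{AS} M.~Aganagic and S.~Shakirov, \emph{Knot homology and refined
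Chern-Simons index}, Comm. Math. Phys. \textbf{333} (2015), 187--228.

\bibitem[AS2]{AS2} M.~Aganagic and S.~Shakirov, \emph{Refined Chern-Simons
theory and topological string}, arXiv:1210.2733.

\bibitem[BGM]{BGM} M.~Bershtein, P.~Gavrylenko and A.~Marshakov,
\emph{Cluster Toda chains and Nekrasov functions}, arXiv:1804.10145.

\bibitem[BB]{BB} G.~Borot and A.~Brini, \emph{Chern-Simons theory on spherical
Seifert manifolds, topological strings and integrable systems},
arXiv:1506.06887.

\bibitem[C1]{Che} I.~Cherednik, \emph{Macdonald's evaluation conjectures and
difference Fourier transform}, Invent. Math. \textbf{122} (1995), 119--145.

\bibitem[C2]{Che2} I.~Cherednik, \emph{Difference Macdonald-Mehta conjecture},
Internat. Math. Res. Notices (1997), no.~10, 449--467.

\bibitem[vDV]{vDV} J.~F.~van Diejen and L.~Vinet, \emph{The quantum dynamics
of the compactified trigonometric Ruijsenaars-Schneider model}, Comm. Math.
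Phys. \textbf{197} (1998), 33--74.

\bibitem[GL]{GL} D.~Gaiotto and J.~H.~Lee, \emph{The giant graviton
expansion}, arXiv:2109.02545.

\bibitem[HOY]{HOY} N.~Halmagyi, T.~Okuda and V.~Yasnov, \emph{Large $N$
duality, lens spaces and the Chern-Simons matrix model}, arXiv:hep-th/0312145.

\bibitem[H]{Hat} Y.~Hatsuda, \emph{Deformed Schur indices and Macdonald
polynomials}, arXiv:2503.03952.

\bibitem[I]{Ism} M.~E.~H.~Ismail, \emph{A simple proof of Ramanujan's
${}_1\psi_1$ sum}, Proc. Amer. Math. Soc. \textbf{63} (1977), 185--186.

\bibitem[K]{Kir} A.~Kirillov, Jr., \emph{On an inner product in modular tensor
categories}, J. Amer. Math. Soc. \textbf{9} (1996), 1135--1169.

\bibitem[KSS]{KSS} Z.~K\"ok\'enyesi, A.~Sinkovics and R.~J.~Szabo,
\emph{Refined Chern-Simons theory and $(q,t)$-deformed Yang-Mills theory:
semi-classical expansion and planar limit}, arXiv:1306.1707.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall
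polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MPP]{MPP} M.~Mari\~no, S.~Pasquetti and P.~Putrov, \emph{Large $N$
duality beyond the genus expansion}, arXiv:0911.4692.

\bibitem[Mat]{Mat} S.~Matsumoto, \emph{Two parameters circular ensembles and
Jacobi-Trudi type formulas for Jack functions of rectangular shapes},
preprint, 2006.

\bibitem[MMZ]{MMZ} A.~Mironov, A.~Morozov and Z.~Zakirova, \emph{Discrete
Painlev\'e equation, Miwa variables, and string equation in 5d matrix models},
arXiv:1908.01278.

\bibitem[N]{Nak} H.~Nakajima, \emph{Refined Chern-Simons theory and Hilbert
schemes of points on the plane}, Contemp. Math. \textbf{610} (2014), 305--331.

\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on
blowup. I}, Invent. Math. \textbf{162} (2005), 313--355.

\end{thebibliography}
\end{document}
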